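\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[Extremes of non-additive Gaussian fields: a short proof]{Extremes of Gaussian random fields with non-additive dependence structure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Bai, D\c{e}bicki and Liu found the exact asymptotics of
\[
\pk{\sup_{t\in\cA}X(t)>u},\quad u\to\infty,
\]
for Gaussian fields whose variance is maximal on a Jordan set and whose correlation need not be additive or locally stationary. We give a short, self-contained proof of their theorem. The normalized Laplace transform of the supremum is monotone in the variogram, so it can be compared directly with that of the limiting field. The Gaussian isoperimetric inequality then recovers the tail. Neither Pickands' lemma nor a double sum over small blocks is needed.

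\section{Introduction}

Let $X(t)$, $t\in\cA\subset\R^n$, be a centered Gaussian field with continuous paths and maximal variance $1$. The behaviour of
\begin{equation}\label{tail}
\pk{\sup_{t\in\cA}X(t)>u},\quad u\to\infty,
\end{equation}
is decided near the set $\cM^*$ on which the variance equals $1$. For stationary fields, and for fields where $\cM^*$ is a point, the theory goes back to Pickands \cite{Pic69} and Piterbarg \cite{Pit96}. Segments and submanifolds are treated in \cite{DHJ16,Pit21}. The theorem of Bai, D\c{e}bicki and Liu \cite{BDL21} allows $\cM^*$ to be a Jordan set of any dimension. The variance may decay more slowly than the correlation in some directions, equally fast in others and faster in the rest, and the local correlation need not be a sum over coordinates. In \cite{BDL21} the theorem is applied to performance tables and chi processes.

The proof in \cite{BDL21} follows the double-sum method. A neighbourhood of $\cM^*$ is cut into blocks whose number grows with $u$, and each block is handled by the uniform Pickands lemma of \cite{DHL17}. Pairs of blocks are estimated as in \cite[Theorem 8.2]{Pit96}. Adding up the pieces also requires a uniform rate of convergence for the limiting constants. Block estimates of this kind remain the standard tool in recent work, see \cite{Nov26,INS26}. For stationary processes on the line, Albin and Choi \cite{AlC10} gave a different, direct proof.

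We compute the Laplace transform of the supremum in place of \eqref{tail}. For a continuous centered Gaussian field $Y$ on a set $T$, with variogram $\gamma(s,t)=\E{(Y(s)-Y(t))^2}$, and a continuous function $h$, put
\begin{equation}\label{H}
H(\gamma,h;T)=\E{\sup_{t\in T}e^{\sqrt2Y(t)-\Var Y(t)-h(t)}}.
\end{equation}
The proof rests on three facts.

\noindent$\diamond$ The probability \eqref{tail}, divided by the standard normal tail, is asymptotically a quantity of the form \eqref{H}.

\noindent$\diamond$ $H$ increases with $\gamma$. Since the constant in the theorem is itself defined through $H$, the local assumption on the correlation can be inserted as a pair of inequalities.

\noindent$\diamond$ $H$ is almost additive over sets that are far apart for $\gamma$. In the main argument we need this only for a number of sets that does not depend on $u$.

To see the mechanism, let $X$ be stationary on $[0,S]$ with $\theta^{-1}|t|^\alpha\le 1-r(t)\le\theta|t|^\alpha$. Then $e^{-u^2/2}\E{e^{u\sup X}}=H(u^2(1-r),0;[0,S])$. By monotonicity and scaling, this lies between the two numbers
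\[
H\big(|s-t|^\alpha,0;[0,\theta^{\pm1/\alpha}Su^{2/\alpha}]\big)\sim\cH_\alpha\,\theta^{\pm1/\alpha}Su^{2/\alpha},
\]
where the equivalence is just the definition of the Pickands constant $\cH_\alpha$.

The ingredients have a history. The asymptotic link between the tail of a Gaussian supremum and its Laplace transform is due to Lifshits \cite{Lif94}; Lemma \ref{L1} is a variant for drifts depending on $u$. For $h=0$, \eqref{H} is the Wills functional, studied for Gaussian processes by Vitale \cite{Vit96}. Its monotonicity was proved by D\c{e}bicki and Hashorva \cite{DeH20} for stationary increments and by Mourtada \cite{Mou23} in general. We prove it by Gaussian interpolation, in the manner of Chatterjee \cite{Cha05}. A covering bound like Lemma \ref{L2} iii) is used in \cite{DeH20} to show that Piterbarg constants are finite, and the subadditivity argument in Lemma \ref{L3} is classical. Our contribution is to combine these ideas into a proof of the exact asymptotics. Apart from textbook facts, we quote only the Gaussian isoperimetric inequality and the continuity theorem for moment generating functions.

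Section \ref{s.main} states the theorem and Section \ref{s.proof} proves it. The three lemmas used there are proved in the Appendix.

\section{Main result}\label{s.main}

Operations on vectors are componentwise. Split $\{1,\dots,n\}$ into consecutive blocks $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3$ and let $k_j=\#(\Lambda_0\cup\dots\cup\Lambda_j)$. Accordingly, write $t=(\tilde t,\bar t_1,\bar t_2,\bar t_3)=(\tilde t,\bar t)$, and likewise for other vectors. Any block may be empty; $\R^0$ is a point of measure $1$.

Let $\cM\subset[0,\infty)^{k_0}$ be Jordan measurable with positive measure, and let $\cA$ be a bounded set with
\[
\cM\times[0,\varepsilon_0)^{n-k_0}\subset\cA\subset\cM\times[0,\infty)^{n-k_0}
\]
for some $\varepsilon_0>0$. Let $X(t)$, $t\in\cA$, be a centered Gaussian field with continuous paths, correlation $r$ and standard deviation $\sigma\in(0,1]$. The maximum $\sigma=1$ is attained on $\cM^*=\cM\times\{0\}$ and only there, in the sense that
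\begin{equation}\label{sep}
\sup\{\sigma(t):t\in\cA,\ |\bar t|\ge\delta\}<1\quad\text{for all }\delta>0 .
\end{equation}
The assumptions of \cite{BDL21} are as follows.

\medskip
{\bf A1}: There are a continuous centered Gaussian field $W$ on $[0,\infty)^n$ with variogram $\gamma_W$, and a continuous map $a:\cM\to(0,\infty)^n$ with coordinates bounded away from $0$, such that, uniformly in $z\in\cM$,
\begin{equation}\label{cor}
1-r(s,t)=(1+o(1))\,\gamma_W(a(z)s,a(z)t)\quad\text{as }s,t\to(z,0).
\end{equation}
For some $\alpha\in(0,2]^n$, all $\lambda>0$ and all $w\in[0,\infty)^{k_1}\times\{0\}$,
\begin{equation}\label{inv}
\gamma_W(s+w,t+w)=\gamma_W(s,t),\qquad \gamma_W(\lambda^{1/\alpha}s,\lambda^{1/\alpha}t)=\lambda\gamma_W(s,t).
\end{equation}
Moreover, $r(s,t)<1$ for $s\ne t$, and there are $d,Q_1,Q_2>0$ such that for $s,t\in\cA$ with $|s-t|<d$
\begin{equation}\label{two}
Q_1\sum_{i\le k_1}|s_i-t_i|^{\alpha_i}\le 1-r(s,t)\le Q_2\sum_{i\le n}|s_i-t_i|^{\alpha_i}.
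\end{equation}

{\bf A2}: Uniformly in $z\in\cM$,
\begin{equation}\label{var}
1-\sigma(t)=(1+o(1))\sum_{j=1}^3p_j(z)g_j(\bar t_j)\quad\text{as }t\to(z,0).
\end{equation}
The $p_j$ are positive and continuous on $[0,\infty)^{k_0}$. The $g_j$ are continuous, positive away from the origin, and satisfy $g_j(\lambda^{1/\bar\beta_j}\bar t_j)=\lambda g_j(\bar t_j)$ for $\lambda>0$, with exponents $\beta_i>0$ such that
\[
\bar\alpha_1<\bar\beta_1,\qquad\bar\alpha_2=\bar\beta_2,\qquad\bar\alpha_3>\bar\beta_3 .
\]

Let $\Psi$ be the standard normal tail, and set
\[
\kappa=\sum_{i\in\Lambda_0\cup\Lambda_1}\frac2{\alpha_i}-\sum_{i\in\Lambda_1}\frac2{\beta_i},\qquad
h_z(t)=p_2(z)\,g_2\big(\bar t_2/\bar a_2(z)\big).
\]

\begin{theo}[Bai, D\c{e}bicki and Liu]\label{T}
Under {\bf A1--A2}, the limit
\[
\cH_z=\lim_{\lambda\to\infty}\frac1{\lambda^{k_1}}\E{\sup_{t\in[0,\lambda]^{k_2}\times\{0\}}e^{\sqrt2W(t)-\Var W(t)-h_z(t)}}
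\]
exists in $(0,\infty)$ for each $z\in\cM$, and
\[
\pk{\sup_{t\in\cA}X(t)>u}\sim Cu^\kappa\Psi(u),\quad u\to\infty,
\]
where
\[
C=\int_{\cM}\cH_z\Big(\prod_{i\le k_1}a_i(z)\Big)\int_{[0,\infty)^{k_1-k_0}}e^{-p_1(z)g_1(x)}\,dx\,dz\in(0,\infty).
\]
\end{theo}

\begin{remark}\rm
We have spelled out two conventions of \cite{BDL21}.

i) The first identity in \eqref{inv} is the homogeneity of the increments of $W$ for fixed $\bar t_2,\bar t_3$, in the form in which it is used there to verify condition C2.

ii) Condition \eqref{sep} is automatic for compact $\cA$, and is used tacitly in Step 1 of the proof in \cite{BDL21}. It cannot be dropped. Take $\cA=[0,1]\times[0,1)$, $r(s,t)=e^{-|s_1-t_1|-|s_2-t_2|}$ and $\sigma(t)=1-t_2(1-t_2)^2$. The formula would give the order $u^2\Psi(u)$, while the theorem applied at the edge $t_2=1$ gives $u^3\Psi(u)$.
\end{remark}

\section{Proof of Theorem \ref{T}}\label{s.proof}

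We write $k=k_1$, and $c,K,Q$ for positive constants whose values may change. Cubes are closed with sides parallel to the axes, and $|B|$ is the volume of $B$. By homogeneity and compactness,
\begin{equation}\label{g}
g_j(\bar t_j)\ge c\sum_{i\in\Lambda_j}t_i^{\beta_i},\quad j=1,2,3.
\end{equation}

\subsection{Three lemmas}

We use the Gaussian isoperimetric inequality \cite{Bor75,SuT78} in the following form. If $M$ is the supremum of countably many jointly Gaussian variables with variances at most $1$ and arbitrary means, then for $x,b\in\R$
\begin{equation}\label{iso}
\pk{M>x}\le\Psi(b)\quad\Longrightarrow\quad\pk{M>x+y}\le\Psi(b+y)\ \text{ for all }y\ge0.
\end{equation}
(A finite maximum is a $1$-Lipschitz function of a standard Gaussian vector, and the countable case follows by monotone limits.)

\begin{lem}\label{L1}
Let $Y$ be a continuous, a.s. bounded, centered Gaussian field with unit variance on $T\subset\R^n$. Let $\psi_u\ge0$ be continuous functions on $T$ and $M_u=\sup_T(Y-\psi_u)$. Suppose that $L(u)>0$ and that for every fixed $\omega\in\R$
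\[
e^{-(u+\omega)^2/2}\,\E{e^{(u+\omega)M_u}}\sim L(u),\quad u\to\infty.
\]
Then $\pk{M_u>u}\sim L(u)\Psi(u)$.
\end{lem}

The functional \eqref{H} is increasing and countably subadditive in $T$, decreasing in $h$, and unchanged by reparametrizing $T$. It equals $0$ for $T=\emptyset$. The next lemma gives the other properties we need.

\begin{lem}\label{L2}
{\rm i)} If $\gamma\le\gamma'$ are the variograms of two fields on $T$, then $H(\gamma,h;T)\le H(\gamma',h;T)$. In particular, $H$ depends on the field only through its variogram.

{\rm ii)} Let $T_1,\dots,T_m\subset T$ and $\Delta_{jl}=\inf_{T_j\times T_l}\gamma$. If the terms on the right are finite, then
\[
H(\gamma,h;T)\ge\sum_jH(\gamma,h;T_j)-\sum_{j<l}e^{-\Delta_{jl}/4}H(\gamma,h/2;T_j)H(\gamma,h/2;T_l).
\]

{\rm iii)} Let $T\subset B\times[0,\infty)^{n-k}$, where $B\subset\R^k$ is a box with sides $b_1,\dots,b_k\ge1$. Suppose that on $T$
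\[
\gamma(s,t)\le Q\sum_{i\le n}|s_i-t_i|^{\alpha_i},\qquad h(t)\ge c\sum_{i>k}\lfloor t_i\rfloor^{\beta_i}.
\]
Then $H(\gamma,h;T)\le Kb_1\cdots b_k\exp(-\frac12\inf_Th)$, where $K$ depends only on $Q,c,\alpha,\beta$.
\end{lem}

For $\ell\in[0,\infty)^n$ with $\ell_1,\dots,\ell_k\ge1$, let $[0,\ell]=\prod_i[0,\ell_i]$ and
\[
G_z(\ell)=\frac{H(\gamma_W,h_z;[0,\ell])}{\ell_1\cdots\ell_k}.
\]

\begin{lem}\label{L3}
For each $z\in\cM$, $G_z(\ell)$ has a limit in $(0,\infty)$ as, jointly, $\ell_i\to\infty$ for $i\le k_2$ and $\ell_i\to0$ for $i>k_2$ (the value $0$ being allowed). In particular, $\cH_z$ exists and equals this limit.
\end{lem}

\subsection{Proof of Theorem \ref{T}}

Step 1 passes to the Laplace transform and rescales it into a set function $\mu_u$ on $\R^k$. Step 2 finds the limiting density of $\mu_u$, and Step 3 integrates it.

\subsubsection{\bf Step 1}
Since $1-r\le2$, the upper bound in \eqref{two} holds for all $s,t\in\cA$ with a larger constant. Hence $\overline X=X/\sigma$ is a.s. bounded, by Lemma \ref{L2} iii) with $h$ a large constant, and so is $X$. By \eqref{sep} and \eqref{iso}, for any $\varepsilon>0$ the part of $\cA$ outside $\cM\times[0,\varepsilon]^{n-k_0}$ contributes $o(\Psi(u))$ to \eqref{tail}. We may therefore assume that $\cA=\cM\times[0,\varepsilon]^{n-k_0}$. By \eqref{var} with $z=\tilde t$ and by \eqref{g}, we can take $\varepsilon$ so small that $1-\sigma(t)\ge c\sum_{i>k_0}t_i^{\beta_i}$ on $\cA$.

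The event $\{\sup_\cA X>u\}$ equals $\{M_u>u\}$, where $M_u=\sup_\cA\big(\overline X-u(1/\sigma-1)\big)$. Fix $\omega\in\R$ and put $v=u+\omega$. Define vectors $q$ and $N$, depending on $u$, by
\[
q_i=1\ \ (i\le k_0),\qquad q_i=u^{-2/\beta_i}\ \ (i>k_0),\qquad N_i=u^{2/\alpha_i}q_i .
\]
Thus $N_i$ is a positive power of $u$ for $i\le k$, equals $1$ on $\Lambda_2$, and is a negative power of $u$ on $\Lambda_3$. Also $N_1\cdots N_k=u^\kappa$. On $\cA_u=\{t:qt\in\cA\}$ let
\[
\gamma_u(s,t)=v^2\big(1-r(qs,qt)\big),\qquad h_u(t)=uv\big(1/\sigma(qt)-1\big).
\]
For a set $B\subset\R^k$ put
\[
[B]_u=\cA_u\cap(B\times\R^{n-k}),\qquad\mu_u(B)=u^{-\kappa}H(\gamma_u,h_u;[B]_u).
\]
Taking $Y(t)=v\overline X(qt)/\sqrt2$ in \eqref{H} gives $e^{-v^2/2}\E{e^{vM_u}}=u^\kappa\mu_u(\R^k)$. By Lemma \ref{L1}, it remains to prove that
\begin{equation}\label{goal}
\lim_{u\to\infty}\mu_u(\R^k)=C\in(0,\infty).
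\end{equation}

For large $u$ we have on $\cA_u$
\begin{equation}\label{bounds}
\gamma_u(s,t)\le Q\sum_{i\le n}|N_i(s_i-t_i)|^{\alpha_i},\qquad h_u(t)\ge c\sum_{i>k_0}t_i^{\beta_i}.
\end{equation}
Stretch the first $k$ coordinates by $N_1,\dots,N_k$, and recall that $N_i\le1$ for $i>k$. Lemma \ref{L2} iii) then shows that for every cube $B\subset\R^k$ and every $T\subset[B]_u$
\begin{equation}\label{dom}
H(\gamma_u,h_u;T)\le K|B|u^\kappa\exp\Big(-\frac12\inf_Th_u\Big).
\end{equation}
This holds once $u$ exceeds a threshold depending only on the side of $B$, and $K$ does not depend on $B,T,u$. In the same way, $H(\gamma_u,h_u/2;[B]_u)=O(u^\kappa)$.

\subsubsection{\bf Step 2}
Let $\mu^+(B)$ and $\mu^-(B)$ be the upper and lower limits of $\mu_u(B)$ as $u\to\infty$. On $D=\cM\times[0,\infty)^{k-k_0}$ define
\[
f(z,x)=\cH_z\,e^{-p_1(z)g_1(x)}\prod_{i\le k}a_i(z),
\]
so that $C=\int_Df$. We claim that for every interior point $\tau=(z,x)$ of $D$
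\begin{equation}\label{dens}
\mu^\pm(B)/|B|\to f(\tau)\quad\text{as the cube $B$ tends to $\tau$,}
\end{equation}
that is, as $\sup_{\tau'\in B}|\tau'-\tau|\to0$.

Fix $\eta>0$. For $R\ge1$ and a cube $B\subset D$, the boxes
\[
T^-=B\times[0,R]^{k_2-k}\times\{0\},\qquad T^+=B\times[0,R]^{n-k}
\]
lie in $[B]_u$ for large $u$. By \eqref{bounds}, \eqref{dom} and Lemma \ref{L3}, we can fix $R$, independent of $B$, so large that
\begin{gather}
H(\gamma_u,h_u;[B]_u\setminus T^+)\le\eta|B|u^\kappa\quad\text{for large }u,\label{R1}\\
|G_z(\ell)-\cH_z|\le\eta\quad\text{if }\ell_i\ge a_i(z)R/2\ \ (i\le k_2)\ \text{ and }\ \ell_i\le1/R\ \ (i>k_2).\label{R2}
\end{gather}

For $\theta>1$ put $w^\pm=\theta^{\pm1/\alpha}a(z)N$. By \eqref{inv} and $\bar\alpha_2=\bar\beta_2$,
\[
\gamma_W(w^\pm s,w^\pm t)=\theta^{\pm1}u^2\gamma_W(a(z)qs,a(z)qt),\qquad h_z(w^\pm t)=\theta^{\pm1}p_2(z)g_2(\bar t_2).
\]
By \eqref{var}, $h_u(t)\to\sum_jp_j(\tilde t)g_j(\bar t_j)$ uniformly on $T^+$. Take $\theta$ close to $1$, then $B$ close to $\tau$, and then $u$ large. This convergence and \eqref{cor} give
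\begin{align*}
\gamma_u(s,t)&\le\gamma_W(w^+s,w^+t),& h_u(t)&\ge p_1(z)g_1(x)+h_z(w^+t)-\eta&&\text{on }T^+,\\
\gamma_u(s,t)&\ge\gamma_W(w^-s,w^-t),& h_u(t)&\le p_1(z)g_1(x)+h_z(w^-t)+\eta&&\text{on }T^-.
\end{align*}
Hence, by Lemma \ref{L2} i) and \eqref{R1},
\[
e^{-\eta-p_1(z)g_1(x)}H(\gamma_W,h_z;w^-T^-)\le u^\kappa\mu_u(B)\le e^{\eta-p_1(z)g_1(x)}H(\gamma_W,h_z;w^+T^+)+\eta|B|u^\kappa .
\]
A translation in the first $k$ coordinates, which changes neither $\gamma_W$ nor $h_z$, turns $w^\pm T^\pm$ into a box $[0,\ell^\pm]$. Its sides tend to infinity for $i\le k$, equal $\theta^{\pm1/\alpha_i}a_i(z)R$ on $\Lambda_2$, and tend to $0$ on $\Lambda_3$. So \eqref{R2} applies for large $u$, and
\[
\ell^\pm_1\cdots\ell^\pm_k=|B|u^\kappa\prod_{i\le k}\theta^{\pm1/\alpha_i}a_i(z).
\]
Divide by $|B|u^\kappa$ and let $u\to\infty$, $B\to\tau$, $\theta\to1$ and $\eta\to0$, in this order. This proves \eqref{dens}.

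\subsubsection{\bf Step 3}
Tile $[0,\infty)^k$ by dyadic cubes of side $2^{-m}$. Let $B_m(\tau)$ be the cube containing $\tau$, which is unique for almost every $\tau$.

\underline{\it Upper bound}. By subadditivity,
\[
\mu_u(\R^k)\le\int_{[0,\infty)^k}\frac{\mu_u(B_m(\tau))}{|B_m(\tau)|}\,d\tau .
\]
The integrand vanishes unless $\tilde\tau$ is within distance $\sqrt k$ of $\cM$. By \eqref{bounds} and \eqref{dom}, for $u\ge u_0(m)$ it is at most $K\exp(-c\sum_{i\in\Lambda_1}\lfloor\tau_i\rfloor^{\beta_i})$. This gives an integrable majorant independent of $u$ and $m$, so by Fatou's lemma
\[
\mu^+(\R^k)\le\int_{[0,\infty)^k}\frac{\mu^+(B_m(\tau))}{|B_m(\tau)|}\,d\tau .
\]
As $m\to\infty$, the last integrand tends to $f$ in the interior of $D$, by \eqref{dens}, and to $0$ outside the closure of $D$. The boundary of $D$ is null because $\cM$ is Jordan measurable. By dominated convergence, $f$ is integrable and $\mu^+(\R^k)\le C<\infty$.

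\underline{\it Lower bound}. Fix $m\ge2$. Take the finitely many cubes of the tiling that lie in $D\cap[0,m]^k$, and let $D_m$ be their union. Shrink each such cube $B$ about its centre by the factor $1-1/m$, and call the result $B'$. The cubes $B'$ are compact and disjoint.

On any compact subset of $\cA$, the lower bound in \eqref{two} holds for all pairs $s,t$ with a smaller constant, since $r$ is continuous and less than $1$ off the diagonal. Apply this to the compact set $\{t\in\cA:\tilde t\in\widetilde D_m\}$, where $\widetilde D_m\subset\cM$ is the projection of $D_m$. Between any two different sets $[B']_u$ we obtain
\[
\gamma_u\ge c_m\min_{i\le k}N_i^{\alpha_i},\quad c_m>0,
\]
and the right side is a positive power of $u$. As $H(\gamma_u,h_u/2;[B']_u)=O(u^\kappa)$, each of the finitely many subtracted terms in Lemma \ref{L2} ii) tends to $0$. Therefore
\[
\mu^-(\R^k)\ge\sum_{B\subset D_m}\mu^-(B')=\Big(1-\frac1m\Big)^k\int_{D_m}\frac{\mu^-(B_m(\tau)')}{|B_m(\tau)'|}\,d\tau .
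\]
Let $m\to\infty$. Fatou's lemma and \eqref{dens} give $\mu^-(\R^k)\ge C$. Finally, $C>0$ because $f>0$. This proves \eqref{goal} and the theorem. \QED

\section{Appendix: proofs of the lemmas}

\noindent{\bf Proof of Lemma \ref{L1}.}
Put $F_u(x)=\pk{M_u>x}$ and
\[
\phi_u(y)=ue^{u^2/2+uy}F_u(u+y)/L(u).
\]
Since $\Psi(u)\sim e^{-u^2/2}/(u\sqrt{2\pi})$, we must show that $\phi_u(0)\to1/\sqrt{2\pi}$. For $v>0$ we have $\E{e^{vM_u}}=v\int_\R e^{vx}F_u(x)\,dx$. Hence for every $\omega\in\R$
\[
\int_\R e^{\omega y}\phi_u(y)\,dy=e^{\omega^2/2}\,\frac{u}{u+\omega}\,\frac{e^{-(u+\omega)^2/2}\E{e^{(u+\omega)M_u}}}{L(u)}\to e^{\omega^2/2}.
\]
Convergence of moment generating functions near $0$ implies weak convergence \cite{Cur42}. So $\phi_u(y)\,dy$ converges weakly to the standard normal law.

Let $m$ be a median of $\sup_TY$, so that $F_u(m)\le\Psi(0)$. For $x\ge m$ write $F_u(x)=\Psi(b)$. By \eqref{iso}, $b\ge x-m$. Using \eqref{iso} again,
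\[
F_u(x+y)\le\Psi(b+y)\le e^{-by}\Psi(b)\le e^{-(x-m)y}F_u(x),\quad y\ge0 .
\]
It follows that for $u\ge m+1$ the function $e^{-(m+1)y}\phi_u(y)$ is non-increasing on $[-1,1]$. Its value $\phi_u(0)$ at the origin thus lies between its averages over $[0,\delta]$ and $[-\delta,0]$. Letting $u\to\infty$ and then $\delta\to0$, both averages tend to $1/\sqrt{2\pi}$. \QED

\medskip
\noindent{\bf Proof of Lemma \ref{L2}.}
i) By continuity and monotone convergence, we may assume that $T$ is finite. For $p\ge1$ let $F(y)=(\sum_ie^{py_i})^{1/p}$, which decreases to $\max_ie^{y_i}$ as $p\to\infty$. Differentiation gives
\[
\partial_{ij}F\le0\quad(i\ne j),\qquad\sum_j\partial_{ij}F=\partial_iF .
\]
Take independent copies $Y,Y'$ of the two fields, and let $\Gamma$ be the covariance matrix of $Y'$ minus that of $Y$. For $\lambda\in[0,1]$ put $Y_\lambda=\sqrt{1-\lambda}\,Y+\sqrt\lambda\,Y'$ and $Z_\lambda=\sqrt2Y_\lambda-\Var Y_\lambda-h$. By Gaussian integration by parts,
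\begin{align*}
\frac{d}{d\lambda}\E{F(Z_\lambda)}
&=\sum_{i,j}\Gamma_{ij}\E{\partial_{ij}F(Z_\lambda)}-\sum_i\Gamma_{ii}\E{\partial_iF(Z_\lambda)}\\
&=\sum_{i,j}\Big(\Gamma_{ij}-\frac{\Gamma_{ii}+\Gamma_{jj}}2\Big)\E{\partial_{ij}F(Z_\lambda)}\\
&=-\frac12\sum_{i\ne j}\big(\gamma'(i,j)-\gamma(i,j)\big)\E{\partial_{ij}F(Z_\lambda)}\ge0 .
\end{align*}
Thus $\E{F(Z_0)}\le\E{F(Z_1)}$, and we let $p\to\infty$.

ii) Let $\xi_j$ be the supremum in \eqref{H} taken over $T_j$. Then
\[
\max_j\xi_j\ge\sum_j\xi_j-\sum_{j<l}\min(\xi_j,\xi_l)\ge\sum_j\xi_j-\sum_{j<l}\sqrt{\xi_j\xi_l}.
\]
With $V(s,t)=(Y(s)+Y(t))/2$, the parallelogram law gives
\[
\sqrt{\xi_j\xi_l}=\sup_{(s,t)\in T_j\times T_l}\exp\Big(\sqrt2V(s,t)-\Var V(s,t)-\frac{\gamma(s,t)}4-\frac{h(s)+h(t)}2\Big).
\]
The variogram of $V$ is at most that of $Y(s)+Y^*(t)$, where $Y^*$ is an independent copy of $Y$. For the latter field the supremum is a product of two independent factors. So i) yields
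\[
\E{\sqrt{\xi_j\xi_l}}\le e^{-\Delta_{jl}/4}H(\gamma,h/2;T_j)H(\gamma,h/2;T_l).
\]

iii) The function $\gamma^*(s,t)=Q\sum_i|s_i-t_i|^{\alpha_i}$ is the variogram of a sum of independent fractional Brownian motions, one for each coordinate. It is translation invariant, and $K_0=H(\gamma^*,0;[0,1]^n)$ is finite by \eqref{iso}. Cover $B$ by at most $2^kb_1\cdots b_k$ unit cubes, and $[0,\infty)^{n-k}$ by the cells $j+[0,1)^{n-k}$ with integer $j\ge0$. On the part of $T$ in the product of a cube and the cell $j$, we have $h\ge\frac12\inf_Th+\frac c2\sum_{i>k}j_i^{\beta_i}$. By i), this part contributes at most
\[
K_0\exp\Big(-\frac12\inf_Th-\frac c2\sum_{i>k}j_i^{\beta_i}\Big).
\]
Summing over the cubes and over $j$ gives the claim. \QED

\medskip
\noindent{\bf Proof of Lemma \ref{L3}.}
Take an interior point $z_0$ of $\cM$. Apply \eqref{cor}--\eqref{two} at the points $(z_0,0)+\lambda^{1/\alpha}s/a(z_0)$ and $(z_0,0)+\lambda^{1/\alpha}t/a(z_0)$, divide by $\lambda$ and let $\lambda\to0$. This gives
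\begin{equation}\label{Wtwo}
c\sum_{i\le k}|s_i-t_i|^{\alpha_i}\le\gamma_W(s,t)\le Q\sum_{i\le n}|s_i-t_i|^{\alpha_i},\quad s,t\in[0,\infty)^n .
\end{equation}
Write $G=G_z$ and $\ell=(\ell',\bar\ell_2,\bar\ell_3)$, where $\ell'\in[1,\infty)^k$, and assume $\bar\ell_3<1$. By \eqref{g} and \eqref{Wtwo}, Lemma \ref{L2} iii) applies to $\gamma_W$ and $h_z$ on every subset of $[0,\ell]$. Applied to the whole box, it shows that $G$ is bounded. Applied to the part where some coordinate of $\bar t_2$ exceeds $R$, it gives
\[
G(\ell)\le G(\ell',\bar R,\bar\ell_3)+\eta_R,\qquad\bar R=(R,\dots,R),
\]
where $\eta_R$ does not depend on $\ell$ and $\eta_R\to0$ as $R\to\infty$.

Fix $l=(l',\bar l_2,\bar l_3)$ with $l'\ge1$ and $\bar l_2\ge\bar R$. Covering $[0,\ell']$ by translates of $[0,l']$ and using \eqref{inv},
\[
G(\ell',\bar R,\bar\ell_3)\le G(l',\bar R,\bar\ell_3)\prod_{i\le k}\Big(1+\frac{l_i}{\ell_i}\Big).
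\]
By the continuity of $W$ and dominated convergence, $G(l',\bar R,\bar\ell_3)\to G(l',\bar R,0)\le G(l)$ as $\bar\ell_3\to0$. Hence, in the joint limit of the lemma, $\limsup_\ell G(\ell)\le G(l)+\eta_R$. Taking the lower limit in $l$ and then $R\to\infty$ shows that the limit exists and is finite.

For positivity, apply Lemma \ref{L2} ii) to the $m^k$ singletons $\{(\rho j,0)\}$, $j\in\{1,\dots,m\}^k$. On each of them $h_z=0$ and $H=1$. By \eqref{Wtwo}, for a large fixed $\rho$ and all $m$,
\[
H\big(\gamma_W,h_z;[0,\rho m]^k\times\{0\}\big)\ge m^k\Big(1-\sum_{j\in\mathbb Z^k\setminus\{0\}}e^{-\frac c4\sum_{i\le k}|\rho j_i|^{\alpha_i}}\Big)\ge\frac{m^k}2 .
\]
Thus the limit is at least $\rho^{-k}/2$. \QED

\end{document}
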